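\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=2.25cm,right=2.25cm,top=3cm,bottom=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[lem]{Definition}
\newtheorem{assum}[lem]{Assumption}
\newtheorem{Rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\h}{\mathbf{H}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\bb}{\mathbf{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Chaos in stochastic shell models driven by pure jump noise}
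\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the full, infinite dimensional GOY and SABRA models with their standard coefficients and any shell ratio. They are driven by a constant force on the first shell, by Poisson kicks, and by a weak pure jump L\'evy noise on all shells. We prove that these models can be chaotic. If the force is slightly above the first instability, and the kicks are rare and lie in a suitable ball, then every nonzero infinitesimal perturbation of every solution grows exponentially, almost surely. In particular, every ergodic invariant measure has a positive top Lyapunov exponent. The proof constructs a kick which acts as an expanding map on a circle of steady states. It then shows that the weak noise quickly repairs the effect of overlapping kicks. No computer assistance is used.
\end{abstract}
\maketitle

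\section{Introduction}

The prediction of turbulent flows, in the atmosphere as in engineering, is limited by the exponential growth of small errors. Much of what is believed about this growth comes from \textbf{shell models}, which keep one complex amplitude $u_n$ for each wave number $k_n=k_0\lambda^n$, $\lambda>1$. They read
\begin{equation}\label{shell}
\dot u_n+\kappa k_n^2u_n=b_n(u)+f_n,\qquad n\ge1,\qquad u_{-1}=u_0=0,
\end{equation}
where
\[
b_n(u)=-k_{n+1}\bar u_{n+1}\bar u_{n+2}+\tfrac12k_n\bar u_{n-1}\bar u_{n+1}+\tfrac12k_{n-1}\bar u_{n-2}\bar u_{n-1}
\]
in the GOY model \cite{G,YO}, and
\[
b_n(u)=-k_{n+1}\bar u_{n+1}u_{n+2}+\tfrac12k_n\bar u_{n-1}u_{n+1}+\tfrac12k_{n-1}u_{n-2}u_{n-1}
\]
in the SABRA model \cite{sabra}. These are the standard coefficients for three dimensional turbulence, with the customary factor $i$ absorbed in $u$. By rescaling $u$ and $t$ we take $\kappa=k_0=1$. Positive Lyapunov exponents have been observed numerically in such models since the work of Yamada and Ohkitani \cite{YO}, and they are a main reason for regarding them as models of turbulence.

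Bessaih, Hausenblas and Razafimandimby \cite{BHR} studied \eqref{shell} under impulsive random forcing. They proved that a non-degenerate pure jump L\'evy noise gives a unique invariant measure. Ergodicity does not tell whether the motion is chaotic, since an Ornstein--Uhlenbeck process is ergodic too. That question is decided by the sign of the top Lyapunov exponent. To our knowledge, its positivity has not been proved for the untruncated GOY or SABRA model with any non-degenerate additive noise.

In this paper we prove it for an equation of the form
\begin{equation}\label{eq}
du+\rA u\,dt=\big[\bb(u,u)+k_1^2Ue_1\big]dt+dZ+\delta\,dL,\qquad u(0)=\xi .
\end{equation}
Here $U>0$ measures the constant force, $Z$ is a compound Poisson process of rate $\rho$ whose jumps we call \emph{kicks}, and $L$ belongs to a class of L\'evy noises which contains those of \cite{BHR}. The laminar state $Ue_1$ becomes unstable at $U_c=2\lambda^3$. Our main result, Theorem \ref{main}, concerns $U$ slightly above $U_c$, kicks in a suitable ball, and small $\rho$ and $\delta$. It states that the solution $v$ of the linearized equation satisfies
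\[
\liminf_{t\to\infty}\frac1t\log|v(t)|\ge\frac\rho3\qquad\text{almost surely,}
\]
for every $\xi$ and every $v(0)\neq0$.

The proof has two parts. First, for $U$ slightly above $U_c$ the deterministic model has an attracting circle of steady states. Their fifth shell carries a tiny signal which is cubic in the amplitude of the unstable mode. A large kick on the seventh shell amplifies this signal, and the nonlinearity sends its cube back to the unstable mode. When the kick is properly tuned, it induces an expanding map of the circle, of degree $9$ for SABRA and of degree $2$ for GOY.

Second, Poisson kicks sometimes arrive in clusters, after which we know almost nothing about the solution. The tangent vector may then lie in an arbitrarily high shell, where it decays arbitrarily fast. We show that the noise $\delta L$ brings the tangent vector down, returns the solution to the circle, and aligns the tangent vector with the circle. The cost of this repair is only logarithmic in the parameters.

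Let us describe the related work. In finite dimensions, Bedrossian, Blumenthal and Punshon-Smith \cite{BBPS} proved that weakly damped stochastic systems such as Lorenz 96 have a positive exponent, and \cite{BPS} treats Galerkin truncations of the Navier--Stokes equations. Their identity involves the dimension and the sum of all exponents, and both are infinite for \eqref{eq}. For the full stochastic Navier--Stokes equations, \cite{HPRY} gives a finite lower bound on the top exponent, and \cite{LLL,PSR} prove the Furstenberg--Khasminskii formula. Positivity is singled out as a major challenge in \cite{PSR}. The idea that noise drives a tangent vector towards low frequencies is central to \cite{HPRY}, and Appendix \ref{appB} is a version of it for jumps. The invariant cones that we use are those of inertial manifold theory; see \cite{CLT} for the SABRA model.

Chaos produced by periodic kicks was established by Wang and Young \cite{WY}, and for parabolic equations near a Hopf bifurcation by Lu, Wang and Young \cite{LWY}. Poisson kicks were studied numerically in \cite{LY}, and the planar Hopf normal form with white noise is treated in \cite{CE}. These works rely on shear, which is absent from our normal form. The principle of multiplying a phase by exciting a harmonic and feeding it back is due to Kuznetsov \cite{K}; see also \cite{KKP}. Finally, \cite{NSchaos} obtains positive topological entropy for suitably forced deterministic Navier--Stokes equations. That result concerns a special invariant set, while ours concerns all initial conditions.

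The paper is organized as follows. Section \ref{sec2} contains the notation and the assumptions. In Section \ref{sec3} we state and prove the main theorem, using Propositions \ref{det} and \ref{recovery}. Section \ref{sec4} is devoted to the deterministic model and to the construction of the kick. Appendix \ref{appA} analyzes the linear amplifier, and Appendices \ref{appB} and \ref{appC} treat the tangent vector.

\section{Notation and Assumptions}\label{sec2}

Let $\h=\ell^2(\mathbb N;\C)$, regarded as a real Hilbert space with product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. The unit sequences are $e_n$, and $\fB=\{e_n,ie_n:n\ge1\}$ is an orthonormal basis. We set $k_n=\lambda^n$, $\rA e_n=k_n^2e_n$ and $\|u\|=|\rA^{1/2}u|$. The projection onto the first $n$ shells is $P_n$, and $Q_n=I-P_n$. We shall use the increasing family of cones
\[
\cC_n=\{v\in\h:\ |Q_nv|\le|P_nv|\}.
\]
Every vector belongs to one of them.

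In the GOY model we replace $u_n$ by $\bar u_n$ whenever $3$ divides $n$. After this isometry, both nonlinearities take the form
\begin{equation}\label{B}
\bb_n(u,u)=-k_{n+1}\nabla_n\Delta_{n+1}+\tfrac12k_n\nabla_n\Delta_n+\tfrac12k_{n-1}\nabla_n\Delta_{n-1}.
\end{equation}
Here $\nabla_n$ is the gradient in $u_n\in\C=\R^2$ and $\Delta_0=\Delta_1=0$. For $j\ge2$, $\Delta_j$ is the real part of the product $u_{j-1}u_ju_{j+1}$ with one factor conjugated. This factor is the last one for SABRA, and the one whose index is divisible by $3$ for GOY. The associated symmetric real bilinear map $\bb$ satisfies
\begin{equation}\label{Best}
\langle\bb(u,u),u\rangle=0,\qquad|\rA^{-1/2}\bb(u,v)|\le C_0|u||v|,\qquad|\bb(u,v)|\le C_0\|u\||v|.
\end{equation}
It commutes with complex conjugation and with the isometries $(\mathsf R_\theta u)_n=e^{iq_n\theta}u_n$, where
\[
(q_n)=(0,1,1,2,3,5,8,\dots)\ \text{ for SABRA},\qquad(q_n)=(0,1,1,0,1,1,0,\dots)\ \text{ for GOY}.
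\]

\begin{assum}\label{noise}
\begin{enumerate}[(i)]
\item We have $L=\sum_{e\in\fB}\beta_el_e\,e$, where $|\beta_{e_n}|=|\beta_{ie_n}|=k_n^{-\alpha}$ for some $\alpha>0$. The $l_e$ are i.i.d.\ real L\'evy processes of finite variation. Their L\'evy measure $\nu$ is nonzero and $\int(|x|+x^4)\,\nu(dx)<\infty$.
\item The process $Z$ is compound Poisson with rate $\rho$, and is independent of $L$. Its jump law $\pi$ has bounded support in $\h$.
\end{enumerate}
\end{assum}

\begin{Rem}
The noises of \cite{BHR}, such as their tempered stable and variance Gamma examples, satisfy (i). We need neither a density for $\nu$ nor infinite activity.
\end{Rem}

For a path $g$ in $\h$, $V_g(t)$ denotes its total variation on $[0,t]$. Since $\sum|\beta_e|<\infty$, we have $\EE V_L(t)^4\le Ct^4$ for $t\ge1$. Holomorphy always refers to the complexification of the \emph{real} spaces involved.

\section{Chaos in the stochastic shell models}\label{sec3}

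\subsection{Resolvability of problem \eqref{eq}}
We work path by path. Let $g$ be a c\`adl\`ag path in $\h$ of locally finite variation with $g(0)=0$, and consider
\begin{align}
du+\rA u\,dt&=\big[\bb(u,u)+k_1^2Ue_1\big]dt+dg,\qquad u(0)=\xi,\label{path}\\
\dot v+\rA v&=2\bb(u,v).\label{lin}
\end{align}
We write $v(t)=J_tv(0)$. The semiflow of \eqref{path} with $g=0$ is denoted by $\Phi_t$.

\begin{prop}
Problem \eqref{path} has a unique c\`adl\`ag mild solution, and
\begin{equation}\label{energy}
|u(t)|\le e^{-t}|\xi|+U+V_g(t).
\end{equation}
The map $\xi\mapsto u(t)$ is smooth with derivative $J_t$, and its derivatives are bounded for bounded $\xi$ and $t$. For $g=Z+\delta L$ the solution is a Feller process which has an invariant measure.
\end{prop}
\begin{proof}
By \eqref{Best}, $|e^{-t\rA}\bb(u,v)|\le Ct^{-1/2}e^{-t}|u||v|$. The contraction principle therefore gives local solutions which depend smoothly on the data. The energy identity gives $d|u|\le k_1^2(U-|u|)dt+dV_g$, hence \eqref{energy} and global existence. For $g=Z+\delta L$ it also gives $\limsup_{t\to\infty}\EE|u(t)|^2\le C$ and $\EE\int_0^t\|u\|^2ds\le C_\xi(1+t)$. The Krylov--Bogolyubov theorem then applies.
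\end{proof}

We have $\log\|J_t\|\le C\int_0^t|u|^2ds$, and invariant measures have a finite second moment. Hence, by Kingman's theorem, $t^{-1}\log\|J_t\|$ converges almost surely to a constant under each ergodic invariant measure. This constant is the \emph{top Lyapunov exponent} of the measure.

\begin{lem}\label{cone}
Let $\omega_n=\frac14(1+3\lambda^2)k_n^2$. There is $c_0=c_0(\lambda)>0$ such that the following holds whenever $|u|\le2c_0k_n$ on $[0,t]$.
\begin{enumerate}[(i)]
\item If $v(0)\in\cC_n$, then $v(t)\in\cC_n$ and $|v(t)|\ge2^{-1/2}e^{-\omega_nt}|v(0)|$.
\item If $v(t)\notin\cC_n$, then $|v(t)|\le2^{1/2}e^{-\omega_nt}|v(0)|$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $\eps>0$ with $1+3\eps\le\frac14(1+3\lambda^2)\le(1-\eps)\lambda^2-2\eps$, and let $c_0=\eps/(2C_0)$. For $p=P_nv$ and $q=Q_nv$, \eqref{Best} gives
\[
\tfrac12\tfrac d{dt}|p|^2\ge-(1+\eps)k_n^2|p|^2-\eps k_n^2|v|^2,\qquad
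\tfrac12\tfrac d{dt}|q|^2\le-(1-\eps)\lambda^2k_n^2|q|^2+\eps k_n^2|v|^2 .
\]
Thus $\frac d{dt}(|q|^2-|p|^2)\le-2\omega_n(|q|^2-|p|^2)$, and the cone is invariant. Inside it, $\frac d{dt}|p|^2\ge-2\omega_n|p|^2$. Outside it, $\frac d{dt}|q|^2\le-2\omega_n|q|^2$.
\end{proof}

\subsection{Positivity of the top Lyapunov exponent}
The first ingredient is deterministic. It will be proved in Section \ref{sec4}.

\begin{prop}\label{det}
There is $U_1>U_c=2\lambda^3$ such that for each $U\in(U_c,U_1)$ there exist a smooth circle $\Gamma=\{u_\theta=\mathsf R_\theta u_*\}$ of fixed points of $\Phi_t$, a real linear combination $h$ of $e_1,e_2,e_3,e_5,e_7$, and a bounded open set $\cN\supset\Gamma\cup(\Gamma+h)$ with the following properties.
\begin{enumerate}[(i)]
\item On $\cN$, the maps $\Phi_t$ converge to a map $\Phi_\infty:\cN\to\Gamma$ with bounded derivatives. The convergence is uniform and exponentially fast, together with all derivatives.
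\item The tangent $\tau_\theta=\partial_\theta u_\theta$ satisfies $|D\Phi_\infty(u_\theta+h)\tau_\theta|>\frac85|\tau_\theta|$ for all $\theta$.
\end{enumerate}
\end{prop}

We fix such a $U$. Note that $D\Phi_t(u_\theta)\tau_\theta=\tau_\theta$, and that $\Pi_\theta=D\Phi_\infty(u_\theta)$ is a projection onto $\R\tau_\theta$. By compactness there is $\eps_0\in(0,1)$ such that
\begin{equation}\label{expand}
x\in\cN\quad\text{and}\quad|D\Phi_\infty(x)\tau_\theta|\ge\tfrac85|\tau_\theta|\qquad\text{whenever }|x-u_\theta-h|\le2\eps_0 .
\end{equation}

\begin{lem}\label{pert}
There are $c,C>0$ with the following property. Let $x\in\cN$, $S\ge1$ and $t\le S$, and let $u$ solve \eqref{path} with $\xi=x+x'$. Put $\iota=|x'|+V_g(S)$. If $\iota\le c/S$, then the $j$-th derivative of $(x',g)\mapsto u(t)$ is bounded by $C_jS^{j-1}$ for every $j\geq1$. In particular,
\[
|u(t)-\Phi_t(x)|\le C\iota,\qquad\|J_t-D\Phi_t(x)\|\le CS\iota .
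\]
\end{lem}
\begin{proof}
The operators $\mathcal J(t,s)=D\Phi_{t-s}(\Phi_s(x))$ are uniformly bounded by Proposition \ref{det}(i). By smoothing, $\|\mathcal J(t,s)\rA^{1/2}\|\le C(1+(t-s)^{-1/2})$. The difference $d(t)=u(t)-\Phi_t(x)$ solves
\[
d(t)=\mathcal J(t,0)x'+\int_0^t\mathcal J(t,s)\,dg(s)+\int_0^t\mathcal J(t,s)\bb(d,d)\,ds .
\]
If $c$ is small, this equation is solved by contraction for all complex data with $\iota<2c/S$. The solution is holomorphic in the data and $|d|\le C\iota$. Cauchy's estimates conclude the proof.
\end{proof}

From now on we fix $p\ge5$ and assume that
\begin{equation}\label{param}
\rho^p\le\delta\le\rho^5,\qquad T=(\log\rho)^2 .
\end{equation}
Thus $e^{-cT}$ is smaller than any power of $\delta$ when $\rho$ is small. Constants may depend on $\lambda,U,L$ and $p$, but not on $\rho$, $\delta$ or the initial data, and $o(1)$ refers to $\rho\to0$. We also fix a small $\eta\in(0,1)$ and then a large integer $n_0$, both depending only on $\lambda$ and $U$. In particular $U+1\le\frac12c_0k_{n_0}$.

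\begin{Def}
Let $u,v\in\h$ with $v\ne0$. The \emph{level} of the pair $(u,v)$ is the least $n\ge n_0$ such that $|u|\le c_0k_n$ and $v\in\cC_n$. The pair is \emph{good} if, for some $\theta$,
\[
|u-u_\theta|\le\rho^2\qquad\text{and}\qquad\dist(v,\R\tau_\theta)\le\eta|v| .
\]
\end{Def}

The second ingredient bounds the cost of returning to a good pair.

\begin{prop}\label{recovery}
Let Assumption \ref{noise} hold with $\pi$ supported in $\{|x-h|\le\eps_0\}$, and let $\rho$ be small. Let $(u(0),v(0))$ have level $n$, and let $\vartheta$ be the first multiple of $2T$ at which the pair is good. Then
\[
\EE\Big[\Big(\vartheta+\sup_{t\le\vartheta}\log\frac{|v(0)|}{|v(t)|}\Big)^2\Big]\le CT^2k_n^4 .
\]
\end{prop}

We can now state the main result.

\begin{thm}\label{main}
Consider the GOY or the SABRA model with any $\lambda>1$. Let $U\in(U_c,U_1)$ and $p\ge5$, and let Assumption \ref{noise} hold with $\pi$ supported in the ball $\{|x-h|\le\eps_0\}$. There is $\rho_0>0$ such that, if $0<\rho<\rho_0$ and $\rho^p\le\delta\le\rho^5$, then for every initial condition $\xi\in\h$ of \eqref{eq} and every $v\in\h\setminus\{0\}$,
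\[
\liminf_{t\to\infty}\frac1t\log|J_tv|\ge\frac\rho3\qquad\PP\text{-almost surely.}
\]
In particular, the top Lyapunov exponent of every ergodic invariant measure of \eqref{eq} is at least $\rho/3$.
\end{thm}

\begin{proof}
By Proposition \ref{recovery} and the strong Markov property, we may start from a good pair. We divide time into cycles, each of which begins and ends at a good pair. Consider a cycle beginning at time $0$, with $|v(0)|=1$, and let $S$ be the time of the first kick. Let $S'$ be the first time $t$ at which one of the following occurs:
\begin{itemize}
\item $t=\rho^{-3/2}$ and there has been no kick;
\item a second kick arrives;
\item $\delta V_L(t)>\rho^3$.
\end{itemize}
The cycle \emph{succeeds} if $S'>S+T$, and then it ends at $S+T$. Otherwise it \emph{fails}. In that case we apply Proposition \ref{recovery} from time $S'$, and the cycle ends at $S'+\vartheta$. By Markov's inequality,
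\begin{equation}\label{fail}
\PP(\text{failure})\le e^{-\rho^{-1/2}}+\rho T+C\delta\rho^{-3}(\rho^{-3/2}+T)\le C\rho^{1/2}.
\end{equation}

Let $\theta$ be as in the definition of a good pair, and let $v_\parallel$ be the orthogonal projection of $v(0)$ onto $\R\tau_\theta$. We apply Lemma \ref{pert} with $x=u_\theta$ and time horizon $\rho^{-3/2}$. For $t<\min(S,S')$ it gives
\begin{equation}\label{wait}
|u(t)-u_\theta|\le C\rho^2,\qquad|v(t)-v_\parallel|\le C\eta+C\rho^{1/2}.
\end{equation}
Suppose that the cycle succeeds. Then $x=u(S)$ satisfies \eqref{expand}. By Lemma \ref{pert} and Proposition \ref{det}(i),
\[
|u(S+T)-\Phi_\infty(x)|\le Ce^{-cT}+C\rho^3\le\rho^2,\qquad v(S+T)=D\Phi_\infty(x)v(S)+o(1).
\]
Hence $|v(S+T)|\ge\frac85-C\eta-o(1)\ge\frac32$. The range of $D\Phi_\infty(x)$ is tangent to $\Gamma$ at $\Phi_\infty(x)$, so the final pair is good.

Next we bound the largest loss $X=\sup(-\log|v(t)|)$ over an arbitrary cycle. By \eqref{wait}, we have $|v|\ge\frac12$ and $v\in\cC_{n_0}$ up to time $\min(S,S')$. Before $S'$, \eqref{energy} bounds $|u|$ by a constant, which is at most $c_0k_{n_0}$ if $n_0$ is large. By Lemma \ref{cone}, up to time $\min(S+T,S')$ the vector $v$ stays in $\cC_{n_0}$ and the loss is at most $CT$. In case of failure, $|u(S')|\le C+\delta V_L(\rho^{-3/2}+T)$, so the level $n$ at time $S'$ satisfies $\EE[k_n^4;\text{failure}]\le C$. Proposition \ref{recovery} now shows that $X$ and the duration $D$ of the cycle satisfy
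\[
\EE X^2\le CT^2,\qquad\EE D\le\rho^{-1}+CT,\qquad\EE D^2\le C\rho^{-2}.
\]
The increment of $\log|v|$ over the cycle is at least $Y=\log\frac32\cdot\mathbf 1_{\text{success}}-X\mathbf 1_{\text{failure}}$. By \eqref{fail} and the Cauchy--Schwarz inequality,
\[
\EE Y\ge\log\tfrac32-CT\rho^{1/4}.
\]

These bounds hold for every cycle, conditionally on the past. Let $t_j$ be the end of the $j$-th cycle. The strong law of large numbers for martingale differences with bounded second moments gives, almost surely,
\[
\liminf_j\frac{\log|v(t_j)|}j\ge\log\tfrac32-o(1),\qquad\limsup_j\frac{t_j}j\le\frac{1+o(1)}\rho .
\]
Infinitely many cycles succeed, so $t_j\to\infty$. By the Borel--Cantelli lemma $X_j/j\to0$, which controls the intermediate times. Since $\log\frac32>\frac13$, the theorem follows.
\end{proof}

\begin{Rem}
The theorem requires a force near the first instability and kicks of a particular shape. It does not settle the conjecture that an arbitrary fixed forcing produces chaos for all small viscosities. The uniqueness theorem of \cite{BHR} does not cover \eqref{eq}, and we neither prove nor use uniqueness of the invariant measure. Since the noise acts on all shells, the growth is not a transverse instability of an invariant laminar subspace.
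\end{Rem}

We turn to the proof of Proposition \ref{recovery}. The idea is to compare a path of the noise with the paths obtained by adding a few jumps to it. Fix a compact set $\mathcal Z\subset\R\setminus\{0\}$ with $\nu(\mathcal Z)>0$.

\begin{Def}\label{attain}
A path $g$ is \emph{quiet} if $V_g(T)\le\rho^3$. For $e\in\fB$ and $x\in\mathcal Z$, the \emph{insertion} $(t,e,x)$ adds $\delta\beta_ex\,e\mathbf 1_{[t,\infty)}$ to $g$.

A property of $(u(T),v(T))$ is \emph{attainable} from a class of initial pairs if there are $j_0$ and $c>0$ such that the following holds for all small $\rho$. For each pair in the class there are $j\le j_0$, intervals $I_1,\dots,I_j\subset(0,T)$ with lengths in $[c,1]$, and $e^1,\dots,e^j\in\fB$. For every quiet $g$ and all $t_i\in I_i$, $x_i\in\mathcal Z$, the property holds after performing some subset, possibly empty, of the insertions $(t_i,e^i,x_i)$.
\end{Def}

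\begin{lem}\label{three}
\begin{enumerate}[(i)]
\item From pairs of level greater than $n_0$, a strictly smaller level is attainable.
\item From pairs of level $n_0$, the property $\dist(u(T),\Gamma)\le\rho^2$ is attainable.
\item From pairs of level $n_0$ with $\dist(u,\Gamma)\le\rho^2$, a good pair is attainable.
\end{enumerate}
\end{lem}

The three parts are proved in Appendix \ref{appB}, Subsection \ref{return} and Appendix \ref{appC}, respectively.

\begin{proof}[Proof of Proposition \ref{recovery}]
\textbf{Claim.} \emph{For $g=Z+\delta L$, let $F$ be the event that a given attainable property holds and $V_g(T)\le2\rho^3$. Then $\PP(F)\ge c>0$.}

Let $\Xi$ be the Poisson random measure of the jumps $(t,e,x)$ of the processes $l_e$, and let $m$ be its intensity. Put $D_i=I_i\times\{e^i\}\times\mathcal Z$, so that $c\le m(D_i)\le C$. For $\Lambda\subset\{1,\dots,j\}$, the multivariate Mecke formula \cite[Theorem 4.4]{LP} states that
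\[
\EE\int_{\prod_{i\in\Lambda}D_i}\mathbf 1_F\Big(\Xi+\sum_{i\in\Lambda}\delta_{y_i}\Big)\prod_{i\in\Lambda}m(dy_i)=\EE[\mathbf 1_FN_\Lambda],
\]
where $N_\Lambda\le\prod_{i\in\Lambda}\Xi(D_i)$ is the number of tuples of distinct points of $\Xi$ in $\prod_{i\in\Lambda}D_i$. The right side is at most $C\PP(F)^{1/2}$. Summing over $\Lambda$ and using Definition \ref{attain}, we obtain $\PP(g\text{ is quiet})\le C\PP(F)^{1/2}$. The left side tends to $1$, and the claim follows.

Now consider a round $[0,2T]$ starting at level $n$, and put $V=V_g(2T)$. Note that $\EE V^4=o(1)$. Let $n'\ge n$ be the least integer with $U+V\le\frac12c_0k_{n'}$. Then $n'=n$ if $V\le1$, and always $k_{n'}^4\le k_n^4+CV^4$. By \eqref{energy} and Lemma \ref{cone}, the levels at times $T$ and $2T$ are at most $n'$, and $\log|v|$ loses at most $CTk_{n'}^2$ during the round.

By the claim, Lemma \ref{three} and the Markov property at time $T$, the following has probability at least $c$. If $n>n_0$, the level decreases over the round. If $n=n_0$, the final pair is good.

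Let $W_j$ be the value of $k_n^4$ for the level $n$ at time $2jT$ if $2jT<\vartheta$, and let $W_j=0$ otherwise. We have shown that
\[
\EE W_{j+1}\le\big(1-c(1-\lambda^{-4})+o(1)\big)\EE W_j\le(1-c')\EE W_j .
\]
The contributions of round $j$ to $\vartheta$ and to the loss have $L^2$ norm at most $CT(\EE W_j)^{1/2}$. Summing this geometric series proves the proposition.
\end{proof}

\section{Analytic study of the deterministic shell model}\label{sec4}

\subsection{The circle of steady states}
When $g=0$, the function $y=u-Ue_1$ solves
\[
\dot y=\cL y+\bb(y,y),\qquad\cL=-\rA+\tfrac12k_2U\mathsf S,\qquad\mathsf Sy=y_3e_2+y_2e_3 .
\]
The operator $\cL$ is self-adjoint. Let $\sigma$ be its larger eigenvalue on the shells $2$ and $3$. It increases with $U$ and vanishes at $U=2k_3=U_c$. Let $\varphi=\varphi_2e_2+\varphi_3e_3$ be the unit eigenvector, with $\varphi_2>\varphi_3>0$. In this subsection and the next, $\sigma>0$ is small, constants do not depend on $\sigma$, and $o(1)$ refers to $\sigma\to0$.

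We write $y=z\varphi+w$, where $z=\ell(y)=\varphi_2y_2+\varphi_3y_3\in\C$ and $w=P^\perp y$ is orthogonal to $\C\varphi$. Then
\begin{equation}\label{Lw}
-\langle\cL w,w\rangle\ge\max(|w|^2,c\|w\|^2),\qquad|e^{t\cL}P^\perp\bb(u,v)|\le Ct^{-1/2}e^{-t}|u||v| .
\end{equation}
The vector $\bb(z\varphi,z\varphi)$ lies in the shells $1$ and $4$. Put $W(z)=\rA^{-1}\bb(z\varphi,z\varphi)$ and $b=|\rA^{-1/2}\bb(\varphi,\varphi)|^2\geq c>0$. Polarizing the first identity in \eqref{Best} and using the symmetries, we find
\begin{equation}\label{landau}
\ell\big(\bb(z\varphi,z\varphi)\big)=0,\qquad\ell\big(2\bb(z\varphi,W(z))\big)=-b|z|^2z .
\end{equation}

\begin{lem}\label{steady}
There are steady states $u_\theta=Ue_1+y_\theta=\mathsf R_\theta u_*$ and numbers $r,\varkappa>0$ such that $br^2/\sigma\to1$, $\varkappa$ has a positive limit, and
\[
\ell(y_\theta)=re^{i\theta},\qquad P^\perp y_\theta=O(r^2),\qquad(y_\theta)_5=\varkappa r^3e^{iq_5\theta},\qquad Q_5y_\theta=O(r^5).
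\]
The map $\theta\mapsto y_\theta$ extends holomorphically to a fixed strip, on which the two bounds remain valid.
\end{lem}
\begin{proof}
By the implicit function theorem, the equation $\cL w+P^\perp\bb(z\varphi+w,z\varphi+w)=0$ has a unique small solution $w(z)=W(z)+O(|z|^3)$. It is analytic in $(\Re z,\Im z)$ and commutes with the symmetries. Reading \eqref{B} shell by shell, we get $Q_4w=O(|z|^3)$ and then $Q_5w=O(|z|^5)$. For real $z$ we also get
\[
w_5(z)=\frac{k_3\varphi_2\varphi_3^2}{4k_4k_5^2}\,z^3+O(z^4).
\]
By \eqref{landau}, the remaining equation for real $z$ is the real equation $\sigma z-bz^3+O(z^4)=0$. We take for $r$ its positive root near $\sqrt{\sigma/b}$, and put $y_\theta=re^{i\theta}\varphi+w(re^{i\theta})$.
\end{proof}

For $R>1$, let $\mathcal Y_R=\{Y\in\h:|Y|<R,\ |\ell(Y)|>1/R\}$ and $\cN_R=Ue_1+r\mathcal Y_R$.

\begin{lem}\label{phase}
Fix $R>1$. For small $\sigma$, the conclusion of Proposition \ref{det}(i) holds on $\cN_R$. If we write $\Phi_\infty(Ue_1+rY)=u_{\Theta_\sigma(Y)}$, then $\Theta_\sigma\to\arg\ell$ in $C^1(\mathcal Y_R;\R/2\pi\mathbb Z)$.
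\end{lem}
\begin{proof}
Let $\Psi_\sigma(Y)=r^{-1}\big(\Phi_{1/\sigma}(Ue_1+rY)-Ue_1\big)$. Let $\Psi_0(Y)=\zeta(1)\varphi$, where $\dot\zeta=\zeta-|\zeta|^2\zeta$ and $\zeta(0)=\ell(Y)$. We first show that $\Psi_\sigma\to\Psi_0$.

As long as $|y|\le Cr$, \eqref{Lw} gives $|w|\le C(re^{-t}+r^2)$, and hence $|\dot z|\le C(r^2e^{-t}+r^3)$. The function $\tilde w=w-W(z)$ solves
\[
\tfrac d{dt}\tilde w=\cL\tilde w+P^\perp\bb(2z\varphi+w,w)-\tfrac d{dt}W(z),
\]
so $|\tilde w|\le C(re^{-t/2}+r^3)$. By \eqref{landau},
\[
\dot z=\sigma z-b|z|^2z+O(r^2e^{-t/2}+r^4).
\]
The integral of the error over $[0,1/\sigma]$ is $O(r^2)$. Gronwall's inequality gives $z(t)/r=\zeta(\sigma t)+o(1)$, and by continuity the bound $|y|\le Cr$ persists up to time $1/\sigma$. Only norm estimates were used, so the argument applies in the complexification. Thus $\Psi_\sigma\to\Psi_0$ uniformly on a complex neighbourhood of each ball of $\h$.

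Near the circle $\{e^{i\theta}\varphi\}$, put $\theta(Y)=\arg\ell(Y)$ and $\mathsf n(Y)=Y-r^{-1}y_{\theta(Y)}$, and extend both holomorphically. The map $\mathsf n\circ\Psi_\sigma$ vanishes on the curve of fixed points $r^{-1}y_\theta$. It converges in $C^1$ to the corresponding map for $\Psi_0$, whose derivative on the real circle has norm $e^{-2}$. Therefore
\[
|\mathsf n(\Psi_\sigma Y)|\le\tfrac12|\mathsf n(Y)|,\qquad|\theta(\Psi_\sigma Y)-\theta(Y)|\le C|\mathsf n(Y)|
\]
on a complex neighbourhood of the circle which does not depend on $\sigma$. On a smaller one, the iterates of $\Psi_\sigma$ converge geometrically, uniformly in small $\sigma\ge0$. A fixed iterate of $\Psi_0$, and hence of $\Psi_\sigma$, maps a uniform complex neighbourhood of $\mathcal Y_R$ into this smaller one. Cauchy's estimates give both assertions along the times $j/\sigma$. The intermediate times follow from $\Phi_s\circ\Phi_\infty=\Phi_\infty$.
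\end{proof}

\begin{lem}\label{lyap}
\begin{enumerate}[(i)]
\item On the ball $|y|\le2U_c+3$ there is a smooth Lipschitz function $\mathcal E$ such that $\frac14|y|^2\le\mathcal E\le|y|^2$ and, along solutions, $\dot{\mathcal E}\le\sigma|y|^2-c|y|^4$.
\item Let $\chi(y)=|z|^2-|w|^2$. If $R$ is a large constant, then $\dot\chi\ge\sigma|y|^2$ whenever $|z|\le r/R$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\frac12\frac d{dt}|y|^2\le\sigma|z|^2-|w|^2$. On the ball, $|\dot z|\le C(|z|+|w|)$, and therefore
\[
\tfrac d{dt}\langle w,W(z)\rangle\ge b|z|^4-C|w||z|^2-C|w|^2\ge\tfrac b2|z|^4-C|w|^2 .
\]
So $\mathcal E=\frac12|y|^2-\eps\langle w,W(z)\rangle$ satisfies (i) for small $\eps$. For (ii), \eqref{Best} and \eqref{landau} give
\[
\tfrac12\dot\chi=\sigma|z|^2-\langle\cL w,w\rangle+2\langle\bb(y,y),z\varphi\rangle\ge\sigma|z|^2+|w|^2-C|z|^2|w|-C|z||w|^2 .
\]
For small $z$ this is at least $(\sigma-C|z|^2)|z|^2+\frac12|w|^2$.
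\end{proof}

\subsection{Construction of an expanding kick}
We look for $h$ in the form
\begin{equation}\label{kick}
h=e_1\pm Ke_7+c_1r\varphi+c_2\varkappa r^3e_5 ,
\end{equation}
with fixed real numbers $c_1,c_2$ and a large $K$. The shells $1$ and $7$ do not interact, so
\[
u^\circ(t)=(U+e^{-k_1^2t})e_1\pm Ke^{-\gamma t}e_7,\qquad\gamma=k_7^2,
\]
is an exact solution. We split a vector as $y=y^{(0)}+y^{(1)}+y^{(2)}$. Here $y^{(1)}$ consists of the shells $2,3$, the part $y^{(2)}$ consists of the shells $5,6,8,9$, and $y^{(0)}$ contains all the others. Every triad which meets one of the first two groups contains one of the shells $1,4,7,10$. Hence
\begin{equation}\label{struct}
|\bb^{(1)}(y,y)|+|\bb^{(2)}(y,y)|\le C|y||y^{(0)}| .
\end{equation}

The linearization at $u^\circ$ preserves this splitting. It equals $-\rA$ on $y^{(0)}$, it equals $\cL+\frac12k_2e^{-k_1^2t}\mathsf S$ on $y^{(1)}$, and it equals $-\rA\pm Ke^{-\gamma t}M$ on $y^{(2)}$, where
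\[
M=\begin{pmatrix}0&-k_6&0&0\\ k_6/2&0&-k_7&0\\0&k_7/2&0&k_8/2\\0&0&k_8/2&0\end{pmatrix}.
\]
The coordinates for $y^{(2)}$ are $(y_5,y_6,y_8,y_9)$ for GOY and $(y_5,\bar y_6,\bar y_8,\bar y_9)$ for SABRA. The characteristic polynomial of $M$ is even and has constant term $-k_6^2k_8^2/8$. So $M$ has two real eigenvalues $\pm\mu$, with $\mu>0$, and two nonzero imaginary ones.

Let $\cL_c$ and $\varphi_c$ be $\cL$ and $\varphi$ at $U=U_c$, restricted to the shells $2,3$. Define
\[
\psi(t)=\sum_{j\ge0}e^{-jk_1^2t}\psi^j,\qquad\psi^0=\varphi_c,\qquad\psi^j=\tfrac12k_2(jk_1^2-\cL_c)^{-1}\mathsf S\psi^{j-1}.
\]
Then $\dot\psi=-(\cL_c+\frac12k_2e^{-k_1^2t}\mathsf S)\psi$ and $|\psi^j|\le C^j/j!$. The matrices $(jk_1^2-\cL_c)^{-1}$ have positive entries, and so do the vectors $\psi^j$. In particular $g_0=\psi(0)\cdot\varphi_c>0$.

We write $a\lesssim a'$ for $a\le CK^Ca'$, and we put
\[
E(t)=\exp\big(\mu K(1-e^{-\gamma t})/\gamma\big),\qquad t_0=K^{-1/2},\qquad t_1=K^2 .
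\]
The next lemma is proved in Appendix \ref{appA}.

\begin{lem}\label{amp}
Let $\cU(t,s)$, $0\le s\le t$, be the propagator of $\dot X=(Ke^{-\gamma t}M-\rA)X$, and let $K$ be large.
\begin{enumerate}[(i)]
\item We have $\|\cU(t,s)\|\lesssim E(t)/E(s)$.
\item There are a real solution $X=(X_5,X_6,X_8,X_9)$ and real row vectors $X^*(s)$, $s\le t_0$, such that
\[
|X(t)|\lesssim\min\big(E(t),E(\infty)e^{-t}\big),\quad|X^*(s)|\le C,\quad X^*(0)e_5=1,\quad\|\cU(t,s)-X(t)X^*(s)\|\lesssim1 .
\]
\item Put
\[
\Omega(t)=k_4k_5X_5(t)\int_0^te^{-k_4^2(t-s)}X_5(s)X_6(s)\,ds,\qquad\cQ(K)=\int_0^\infty\psi_3(t)\Omega(t)\,dt .
\]
Then $\cQ$ is continuous and $E(\infty)^3\lesssim|\cQ(K)|\lesssim E(\infty)^3$.
\end{enumerate}
\end{lem}

The minus sign in \eqref{kick} amounts to conjugating this system by $\operatorname{diag}(1,-1,1,-1)$. This changes the signs of $X_6$, $\Omega$ and $\cQ$. Given a constant $c_3>0$, we can therefore choose the sign and the value of $K$ so that
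\begin{equation}\label{tune}
\cQ(K)(\varkappa r^3)^3=-c_3g_0r .
\end{equation}
Then $K$ is comparable to $\log(1/r)$. The amplitude $a(t)=r^3E(t)$ and its limit $a_\infty$ satisfy $r\lesssim a_\infty^3\lesssim r$. Let $\mathfrak p(\zeta)=\zeta^3$ for SABRA and $\mathfrak p(\zeta)=|\zeta|^2\zeta$ for GOY.

\begin{lem}\label{map}
With this choice, $\Phi_{t_1}(u_\theta+h)=Ue_1+r\big(G(\theta)\varphi+o(1)\big)$ in $C^1(\R/2\pi\mathbb Z;\h)$, where
\[
G(\theta)=g_0\big[e^{i\theta}+c_1-c_3\,\mathfrak p(e^{iq_5\theta}+c_2)\big].
\]
\end{lem}
\begin{proof}
In this proof $y(t)=\Phi_t(u_\theta+h)-u^\circ(t)$ and $0\le t\le t_1$. All norms are $C^1$ norms in $\theta$, for which the bilinear estimates remain true. By Lemma \ref{steady},
\[
y^{(0)}(0)=O(r^2),\quad y^{(1)}(0)=r(e^{i\theta}+c_1)\varphi+O(r^2),\quad y^{(2)}(0)=\varkappa r^3(e^{iq_5\theta}+c_2)e_5+O(r^5).
\]
The propagators for $y^{(0)}$ and $y^{(1)}$ are bounded by a constant, because $\sigma t_1\to0$.

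\emph{Step 1: a priori bounds.} Suppose that $|y^{(2)}|\le\tilde a:=r^{-1/100}a$ on $[0,t]$. Duhamel's formula gives $m\lesssim r+\tilde a+m^2$ for $m(t)=\sup_{s\le t}|y(s)|$. Hence $m\lesssim r+\tilde a$ by continuity, and then $|y^{(0)}|\lesssim r^2+\tilde a^2$. By \eqref{struct} and Lemma \ref{amp}(i),
\[
|y^{(2)}(t)|\lesssim E(t)\sup_{s\le t}\frac{r^3+\tilde a(s)^3}{E(s)}\le a(t)\big(1+r^{-3/100}a_\infty^2\big)\lesssim a(t).
\]
This improves the hypothesis, which therefore holds up to $t_1$. Repeating the argument with $a$ in place of $\tilde a$, we obtain
\begin{equation}\label{apriori}
|y^{(2)}|\lesssim a,\qquad|y^{(0)}|\lesssim r^2+a^2,\qquad|\bb^{(1)}|+|\bb^{(2)}|\lesssim r^3+a^3,\qquad|y^{(1)}|\lesssim r .
\end{equation}

\emph{Step 2: the amplified signal.} We have $e^{\mu\sqrt K/2}\le E(t_0)\le e^{\mu\sqrt K}$. Put $\eps_K=e^{-\mu\sqrt K/2}$. This number is smaller than any power of $1/K$ and larger than any positive power of $r$.

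On $[0,t_0]$ we have $|y^{(2)}|\le r^2$. On this interval Duhamel's formula gives $|y|\le Cr$, $|y^{(0)}|\le Cr^2$ and $|\bb^{(2)}|\le Cr^3$, with no powers of $K$. Consequently
\[
\zeta:=X^*(0)y^{(2)}(0)+\int_0^{t_0}X^*(s)\bb^{(2)}(y,y)\,ds=\varkappa r^3\big(e^{iq_5\theta}+c_2+o(1)\big).
\]
We use Lemma \ref{amp}(ii) for $s\le t_0$ and Lemma \ref{amp}(i) for $s\ge t_0$. For all $t\le t_1$ this gives
\[
|y^{(2)}(t)-\zeta X(t)|\lesssim r^3E(t_0)+E(\infty)\sup_{s\ge t_0}\frac{r^3+a(s)^3}{E(s)}\lesssim\eps_Ka_\infty .
\]

\emph{Step 3: the feedback.} In both models $|\bb_4(y,y)+k_5\bar y_5y_6|\lesssim ra_\infty$. Thus, up to an error $\lesssim\eps_Ka_\infty^2$,
\[
y_4(t)=-k_5\,\zeta'\int_0^te^{-k_4^2(t-s)}X_5X_6\,ds,
\]
where $\zeta'=\bar\zeta^2$ for SABRA and $\zeta'=|\zeta|^2$ for GOY. The leading term of $\bb^{(1)}$ is $-k_4\bar y_4y_5e_3$ for SABRA and $-k_4y_4y_5e_3$ for GOY. The other terms are bounded by $C|y^{(1)}||y^{(0)}|\lesssim ra_\infty^2$. Since $U-U_c=O(r^2)$, it follows that
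\[
\Big|\tfrac d{dt}\big(\psi\cdot y^{(1)}\big)-\mathfrak p(\zeta)\psi_3\Omega\Big|\lesssim\eps_Kr .
\]
We integrate over $[0,t_1]$. By Lemma \ref{amp}(ii), the part of $\cQ(K)$ which comes from $t>t_1$ is negligible. Since $\psi(t_1)=\varphi+O(r^2)$, \eqref{tune} gives $\ell(y(t_1))=rG(\theta)+o(r)$.

\emph{Step 4: the stable components.} For $t\ge t_1/4$, both $e^{-t}$ and $|u^\circ(t)-Ue_1|$ are smaller than any power of $r$. By \eqref{apriori}, $|y|\lesssim r^{1/3}$ and $|\ell(y)|\lesssim r$. Applying \eqref{Lw} from time $t_1/4$, we get $|P^\perp y|\lesssim r^{2/3}$, hence $|y|\lesssim r^{2/3}$, on $[t_1/2,t_1]$. Applying it again from time $t_1/2$, we get $|P^\perp y(t_1)|\lesssim r^{4/3}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{det}]
For SABRA, take $c_1=c_2=0$ and $c_3=3$. Since $q_5=3$,
\[
G(\theta)=-3g_0e^{9i\theta}\big(1-\tfrac13e^{-8i\theta}\big),\qquad(\arg G)'\ge9-4=5 .
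\]
For GOY, $q_5=1$ and
\[
\mathfrak p(e^{i\theta}+c_2)=(1+2c_2^2)e^{i\theta}+(2c_2+c_2^3)+c_2e^{2i\theta}+c_2^2e^{-i\theta}.
\]
Take $c_2=\frac1{10}$, $c_3=(1+2c_2^2)^{-1}$ and $c_1=c_3(2c_2+c_2^3)$. Then
\[
G(\theta)=-g_0c_2c_3e^{2i\theta}\big(1+\tfrac1{10}e^{-3i\theta}\big),\qquad(\arg G)'\ge2-\tfrac13=\tfrac53 .
\]
In both cases $G$ has no zero and does not depend on $\sigma$.

Fix $R$, independent of $\sigma$, so large that $2/R<|G|<R/2$, that Lemma \ref{lyap}(ii) holds, and that Lemma \ref{lyap}(i) gives
\begin{equation}\label{absorb}
\dot{\mathcal E}\le-r^4\qquad\text{whenever }\ \mathcal E\ge R^2r^2/8 .
\end{equation}
For small $\sigma$, Lemma \ref{map} shows that $\Phi_{t_1}$ maps a bounded open neighbourhood of $\Gamma+h$ into $\cN_R$. Let $\cN$ be the union of this neighbourhood and $\cN_R$. Then (i) follows from Lemma \ref{phase}. The same two lemmas give $\Phi_\infty(u_\theta+h)=u_{F(\theta)}$, with $F'=(\arg G)'+o(1)>\frac85$. Since $|\tau_\theta|$ does not depend on $\theta$, this proves (ii).
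\end{proof}

\subsection{Return to the circle}\label{return}
We now fix $U$ and go back to the conventions of Section \ref{sec3}.

\begin{proof}[Proof of Lemma \ref{three}(ii)]
We use one insertion, in the direction $e_2$, at a time $t_*\in[T/2,T/2+1]$. Let $u=Ue_1+y$ and $\tilde u=Ue_1+\tilde y$ be the solutions without and with the insertion. Both paths have variation at most $2\rho^3$. By \eqref{energy}, $y$ and $\tilde y$ lie in the ball of Lemma \ref{lyap}(i) after time $T/8$. There the noise changes $\mathcal E$, $\chi$ and $|y|^2$ by at most $C\rho^3$ in total. By \eqref{absorb}, $|y|,|\tilde y|<Rr$ on $[T/4,T]$.

If one of the two solutions visits $\cN_R$ during $[T/4,3T/4]$, then Lemma \ref{pert} shows that it is within $Ce^{-cT}+C\rho^3\le\rho^2$ of $\Gamma$ at time $T$. Suppose that neither does. Then Lemma \ref{lyap}(ii) applies to both throughout this interval. Since $|\chi|\le|y|^2$, Gronwall's inequality, used forwards and backwards in time, gives
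\[
|\chi(y(t))|\le Ce^{-\sigma(t-T/4)}+Ce^{-\sigma(3T/4-t)}+C\rho^3 .
\]
Integrating the inequality of Lemma \ref{lyap}(ii), we get $\int_{3T/8}^{5T/8}|y|^2dt=o(1)$. The energy inequality then gives $|y|=o(1)$ uniformly on $[T/2,5T/8]$. The same holds for $\tilde y$.

After $t_*$, the difference $d=\tilde y-y$ solves $\dot d=\cL d+\bb(y+\tilde y,d)$. Since $\varphi_2>\varphi_3$, we have $\chi(d(t_*))\ge c\delta^2$. By \eqref{Best} and \eqref{Lw}, $\frac d{dt}\chi(d)\ge\sigma|d|^2\ge\sigma\chi(d)$ on $[t_*,5T/8]$. Hence $|d(5T/8)|^2\ge c\delta^2e^{\sigma T/8}$, which tends to infinity by \eqref{param}. This is a contradiction.
\end{proof}

\appendix

\section{The linear amplifier}\label{appA}

\begin{proof}[Proof of Lemma \ref{amp}]
In the variable $x=Ke^{-\gamma t}$, the system becomes
\[
\frac{dX}{dx}=-\frac1\gamma\Big(M-\frac{\rA}x\Big)X,
\]
which does not depend on $K$. The eigenvalues $\mu_1=\mu,\mu_2,\mu_3,\mu_4$ of $M$ are distinct. By the classical theorem on irregular singular points \cite[Chapter 5, Theorems 2.1 and 4.1]{CL}, there is a fundamental matrix of the form
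\begin{equation}\label{fund}
\big(P+O(1/x)\big)\operatorname{diag}\big(x^{s_j}e^{-\mu_jx/\gamma}\big),\qquad x\to+\infty,
\end{equation}
where the columns of $P$ are eigenvectors of $M$ and the $s_j$ are constants. We take the columns for $\pm\mu$ real and the other two conjugate. For bounded $x$ the propagator in $t$ is bounded by $Ce^{-(t-s)}$, because $x$ is integrable in $t$ and $\rA\ge1$. Together with \eqref{fund}, this gives (i).

Let $Y(t)$, $t\in\R$, be the first column of the fundamental matrix at $x=e^{-\gamma t}$, and let $Y^*(t)$ be the first row of its inverse. The matrix $M$ is tridiagonal with nonzero off-diagonal entries, so its left and right eigenvectors have a nonzero first component. With $t_K=\gamma^{-1}\log K$, the number $D=Y^*(-t_K)e_5$ therefore has modulus comparable to $K^{-s_1}E(\infty)$. Put
\[
X(t)=D\,Y(t-t_K),\qquad X^*(s)=D^{-1}Y^*(s-t_K).
\]
The other three eigenvalues have nonpositive real part, so their contribution to $\cU(t,s)$ is $\lesssim1$. This gives (ii).

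For (iii), continuity and the upper bound are clear. For $t\le0$ we have $|X(t)|\le C(x/K)^{s_1}e^{-\mu(x-K)/\gamma}$ and $|\psi(t)|\le\exp(Ce^{-k_1^2t})$. Extending both integrals in the definition of $\cQ(K)$ to $-\infty$ therefore produces an error $\lesssim E(\infty)$. The extended integral equals $D^3f(K^{-k_1^2/\gamma})$, where
\[
f(q)=\sum_{j\ge0}\psi^j_3\,m_j\,q^j,\qquad m_j=\int_\R e^{-jk_1^2t}\,\Omega_\infty(t)\,dt,\qquad
\Omega_\infty(t)=k_4k_5Y_5(t)\int_{-\infty}^te^{-k_4^2(t-s)}Y_5Y_6\,ds .
\]
The function $\Omega_\infty$ decays exponentially at $+\infty$, and like $\exp(-ce^{-\gamma t})$ at $-\infty$. As $\gamma>k_1^2$, the function $f$ is entire, and so is
\[
q\mapsto\int_\R\exp\big(qe^{-k_1^2t}\big)\,\Omega_\infty(t)\,dt=\sum_{j\geq0}m_j\frac{q^j}{j!}.
\]
If all the $m_j$ vanished, uniqueness for the Fourier transform would give $\Omega_\infty\equiv0$. But the first row of $M$ shows that the second component of the eigenvector for $\mu$ is also nonzero. So $Y_5$ and $Y_6$ have no zeros near $-\infty$, and $\Omega_\infty\not\equiv0$.

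Since every $\psi^j_3$ is positive, $f$ is not identically zero. Hence $|f(K^{-k_1^2/\gamma})|\ge K^{-C}$ for large $K$, and the lower bound follows.
\end{proof}

\section{Descent of the tangent vector to lower shells}\label{appB}

\begin{proof}[Proof of Lemma \ref{three}(i)]
Let the initial level be $n+1>n_0$. We use one insertion, in the direction $e_n$, at a time $t_*\in[T/2,T/2+1]$. Its size $a\in\R$ satisfies $|a|\ge\delta k_n^{-\alpha}\min_{\mathcal Z}|x|$. Let $(u,v)$ and $(\tilde u,\tilde v)$ be the solutions without and with the insertion. In this proof $c$ and $C$ depend only on $\lambda$, and $\eps\le c_0$ is a small number depending only on $\lambda$.

By \eqref{energy} and Lemma \ref{cone}, $v(t_*)\in\cC_{n+1}$. If $n_0$ is large, we also have $|u|,|\tilde u|\le\eps k_n$ on $[T/2,T]$. It thus suffices to show that $v(T)$ or $\tilde v(T)$ lies in $\cC_n$. Suppose that neither does.

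Move the origin of time to $t_*$, put $S=T-t_*$, and normalize $|v(0)|=1$. By Lemma \ref{cone}, $|v(t)|,|\tilde v(t)|\le\sqrt2e^{-\omega_nt}$ on $[0,S]$. Let
\[
\omega=\tfrac12(1+\lambda^2)k_n^2,\qquad\varpi=\omega_n-\omega=\tfrac14(\lambda^2-1)k_n^2,\qquad|x|_*=\sup_{t\le S}e^{\omega t}|x(t)| .
\]
By \eqref{param}, for small $\rho$ and uniformly in $n$,
\begin{equation}\label{end}
e^{\omega S}\big(|v(S)|+|\tilde v(S)|\big)\le3e^{-\varpi S}\le\eps|a|/k_n .
\end{equation}
For a solution of $\dot x+\rA x=f$, we integrate $Q_nx$ forwards from $0$ and $P_nx$ backwards from $S$. Since $\omega$ is the midpoint of $[k_n^2,k_{n+1}^2]$, this gives
\begin{equation}\label{dich}
|x-e^{-t\rA}Q_nx(0)|_*\le e^{\omega S}|x(S)|+Ck_n^{-1}|\rA^{-1/2}f|_* .
\end{equation}

First apply \eqref{dich} to $v$. With $v^0(t)=e^{-t\rA}Q_nv(0)$, we get $|v-v^0|_*\le C\eps$. In particular $|P_nv(0)|\le C\eps$. Since $v(0)\in\cC_{n+1}$, it follows that $|v_{n+1}(0)|\ge\frac12$.

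Next, $d=\tilde u-u$ solves $\dot d+\rA d=\bb(u+\tilde u,d)$ with $d(0)=ae_n$. Let $d^0(t)=ae^{-k_n^2t}e_n$. Duhamel's formula with the weight $e^{-\varpi t}$ gives $|d(t)-d^0(t)|\le C\eps|a|e^{\varpi t}$.

Finally, $x=\tilde v-v$ solves
\[
\dot x+\rA x=2\bb(\tilde u,x)+2\bb(d,v),\qquad x(0)=0 .
\]
By \eqref{dich} and \eqref{end}, $|x|_*\le C\eps|x|_*+C|a|/k_n$, so $|x|_*\le C|a|/k_n$. The component $n-1$ of the right side therefore equals $2\bb_{n-1}(d^0,v^0)$, up to an error $C\eps k_n|a|e^{-\omega t}$. We multiply this component of the equation by $e^{k_{n-1}^2t}$ and integrate. Using $x(0)=0$ and \eqref{end}, we obtain
\[
\Big|\int_0^Se^{k_{n-1}^2t}\,2\bb_{n-1}(d^0,v^0)\,dt\Big|\le C\eps\frac{|a|}{k_n}.
\]
On the other hand, \eqref{B} shows that $2\bb_{n-1}(d^0,v^0)$ equals $-k_nae^{-(k_n^2+k_{n+1}^2)t}v_{n+1}(0)$ or its conjugate. So the left side is at least $c|a|/k_n$. This is a contradiction when $\eps$ is small.
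\end{proof}

\section{Alignment of the tangent vector with the circle}\label{appC}

Fix $\theta$. Let $\mathcal G$ be the smallest set of germs of smooth real functions at $u_\theta$ which contains $\langle\Phi_\infty,\tau_\theta\rangle$ and is closed under the operations $f\mapsto\partial_ef$, for $e\in\fB$, and $f\mapsto f\circ\Phi_t$, for $t>0$.

\begin{lem}\label{germ}
For every $v\ne0$ there is $f\in\mathcal G$ with $\partial_vf(u_\theta)\ne0$.
\end{lem}
\begin{proof}
The vectors $v$ such that $\partial_vf(u_\theta)=0$ for all $f\in\mathcal G$ form a closed real subspace $\mathcal X$, and $\tau_\theta\notin\mathcal X$. Let $v\in\mathcal X$. By the two closure properties, $D^2f(u_\theta)(v,\cdot)=0$ for all $f\in\mathcal G$, and $D\Phi_t(u_\theta)v\in\mathcal X$. Hence, for $e\in\fB$,
\[
0=D^2(f\circ\Phi_t)(u_\theta)(v,e)=Df(u_\theta)\,D^2\Phi_t(u_\theta)(v,e).
\]
By Duhamel's formula and the last bound in \eqref{Best}, $t^{-1}D^2\Phi_t(u_\theta)(v,e)\to2\bb(v,e)$ as $t\to0$. So $\mathcal X$ is invariant under $\bb(e,\cdot)$ for every finitely supported $e$.

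Suppose that $\mathcal X$ contains some $v\ne0$. If $v_j\ne0$ for some $j\ge2$, then $\bb(e_{j+1},v)$ is finitely supported and its component $j-1$ is nonzero. In every case $\mathcal X$ therefore contains a nonzero finitely supported vector $v'$. Let $n$ be its highest shell. Then $\bb(\C e_{n+2},v')=\C e_{n+1}$, and by induction $\mathcal X$ contains all the shells above $n$. Since $\bb(\C e_{j-2},e_j)=\C e_{j-1}$ for $j\ge3$, it contains all the shells above the first. Using $\bb(\C e_2,e_3)$, we see that it contains the first shell too. Thus $\mathcal X=\h$, which contradicts $\tau_\theta\notin\mathcal X$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{three}(iii)]
Let $u(0)=u_\theta+x'$ with $|x'|\le\rho^2$, and let $v(0)\in\cC_{n_0}$ with $|v(0)|=1$. Put $v'=D\Phi_1(u_\theta)v(0)$. By smoothing and Lemma \ref{cone}, all such pairs $(\theta,v')$ lie in a fixed compact set on which $v'\ne0$.

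Consider the solutions driven by the paths $g+\sum_{i\le j}a_ie^i\mathbf 1_{[t_i,\infty)}$, where $t_i\ge1$ and $e^i\in\fB$. By Proposition \ref{det}(i), the limit
\begin{equation}\label{mixed}
\lim_{t\to\infty}\big\langle\partial_{a_1}\cdots\partial_{a_j}v(t),\tau_\theta\big\rangle\Big|_{a=0,\;g=0,\;x'=0}
\end{equation}
exists, locally uniformly in $(\theta,v',t_1,\dots,t_j)$. It is continuous in these variables. Indeed, the solution at a fixed later time is continuous in the jump times and holomorphic in $a$ and in the initial condition. Each number $\partial_{v'}f(u_\theta)$ with $f\in\mathcal G$ has the form \eqref{mixed}.

By Lemma \ref{germ} and compactness, we can choose $j\geq0$, vectors $e^i$ and short intervals $I_i$ from a fixed finite list, so that \eqref{mixed} has modulus at least $c$ for all $t_i\in I_i$. Now let $g$ be quiet and $|a_i|\le C\delta$. By Lemma \ref{pert}, the vector $\partial_{a_1}\cdots\partial_{a_j}v(T)$ differs from its value at $a=0$, $g=0$, $x'=0$ by at most $CT^{j+1}\rho^2=o(1)$. The alternating sum of $v(T)$ over the $2^j$ subsets of the insertions is the integral of this derivative over a box with sides $\delta\beta_{e^i}x_i$. Its norm is therefore at least $c\delta^j$. So for at least one subset,
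\begin{equation}\label{survive}
|v(T)|\ge c\,\delta^j .
\end{equation}

We show that this subset gives a good pair. By Lemma \ref{pert}, the solution stays within $C\rho^2$ of $u_\theta$. By the same lemma and Proposition \ref{det}(i), there is a constant $s_0$ such that
\begin{equation}\label{rank}
|v(t)-\Pi_\theta v(s)|\le\tfrac\eta{10}|v(s)|\qquad\text{for }s\ge0\text{ and }s+s_0\le t\le T .
\end{equation}
If we had $|v(s+s_0)|<\frac12|v(s)|$ for all $s\le T-s_0$, then $|v(T)|\le C2^{-T/s_0}$, which contradicts \eqref{survive} and \eqref{param}. So there is $s\le T-s_0$ with $|v(s+s_0)|\ge\frac12|v(s)|$. For this $s$, \eqref{rank} gives first $|\Pi_\theta v(s)|\ge\frac25|v(s)|$, and then $\dist(v(T),\R\tau_\theta)\le\frac\eta3|v(T)|$.

Finally, $u(T)$ is within $Ce^{-cT}+C\rho^3\le\rho^2$ of $u_{\theta'}=\Phi_\infty(u(0))$, and $\theta'-\theta=O(\rho^2)$. Hence $(u(T),v(T))$ is good.
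\end{proof}

\end{document}
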